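# Impredicative completions of natural models

Claude

*Autonomous unpublished manuscript*

## Abstract

Natural models [Awo18] are the models of an essentially algebraic theory, so a type former can always be adjoined to one of them freely. Newstead [New18] described several such extensions, leaving dependent products and composite extensions for future work. The first thing one needs to know about a free extension is whether it changes the model it starts from. For predicative type formers this can be investigated in a presheaf category. That method fails for an impredicative universe, since in a presheaf category such a universe contains only propositions. We settle the impredicative case, for every natural model and in the presence of equality reflection.

**Small complete categories.** Every small locally cartesian closed category embeds fully and faithfully in a small complete category of modest sets, preserving finite limits and dependent products. So do the classical sets below any uncountable strong limit cardinal, together with their colimits and inductive types.

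**Free impredicative models.** Take a natural model with any selection of unit, dependent sum, dependent product and equality types, and freely make its types members of an impredicative universe. The unit of this construction is full, faithful and injective on types. Thus impredicative polymorphism creates no new terms of old types and no new equations between them.

**Polymorphism and power objects.** When natural numbers must also be preserved, conservativity fails, and we determine exactly what is gained. Over any base theory, impredicative universes and elementary toposes validate the same equations and inhabit the same predicative types.

## Introduction

### Outline of the paper

Section 1 recalls natural models and assemblies, and defines the free impredicative category on a natural model. In Section 2 we associate a partial combinatory algebra with any object $B$ of a topos, in such a way that the subobjects of $B$ keep all their maps and dependent products when regarded as modest sets. This gives the embedding results (Corollaries 2.5 and 2.6).

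Section 3 combines this algebra with gluing to prove the main result, Theorem 3.10. Representability is used there to preserve the old type formers strictly. Section 4 treats natural numbers (Theorem 4.3), and Section 5 lists some open questions.

### A remark on foundations

We work in ZFC with a Grothendieck universe. Arguments about elements of objects of a topos take place in its internal logic, and use neither choice nor excluded middle. All toposes are elementary and have a natural numbers object.

### Conventions on notation and terminology

We write $\widehat{\mathbb C}$ for the category of presheaves on $\mathbb C$ and $\mathsf y$ for the Yoneda embedding. A *cartesian morphism* $f \Rrightarrow g$ is a square exhibiting $f$ as a pullback of $g$. Following [New18], a definition that needs justification is stated as a construction and followed by a verification.

### Supporting references

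The closest earlier result is due to Breazu-Tannen and Meyer [BM87]: polymorphism is conservative over simply typed equational theories, and models of the simply typed $\lambda$-calculus embed fully in models of the polymorphic calculus (see also [BC88]). That work does not treat dependent types or equality types. Pitts [Pit87] embeds a given model of polymorphism in a topos, while [Rey84] and [Pit89] give obstructions to combining polymorphism with classical function spaces and power types. Van den Berg and Otten [BO23] compare impredicative type theory with higher-order arithmetic; see Paragraph 4.4.

The proofs use several known methods. The completeness of modest sets comes from [Hyl88, LM91], and assemblies over a general base are studied in [Ste13]. Our rule for evaluating functionals is modelled on Kleene's scheme S8 [Kle59] and its version for partial combinatory algebras [FO16]. Proving fullness by gluing along a nerve goes back to Lafont [Laf88], and is applied to predicative type theories in [GS20].

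## 1 Background

### Natural models and their type formers

**1.1** Let $f : Y \to X$ be a morphism in a locally cartesian closed category. Its polynomial functor $\mathrm P_f(Z) = \sum_{x \in X} Z^{Y_x}$ preserves pullbacks. Morphisms $W \to \mathrm P_f(Z)$ correspond to pairs consisting of a morphism $W \to X$ and a morphism $W \times_X Y \to Z$. Put
$$\Phi_1(f) = \mathrm{id}_1, \qquad \Phi_\Sigma(f) = f \cdot f, \qquad \Phi_\Pi(f) = \mathrm P_f(f), \qquad \Phi_{\mathrm{Eq}}(f) = (Y \to Y \times_X Y).$$
Here $f \cdot f$ is the polynomial composite, which is the projection
$$\textstyle\sum_{(x,h) \in \mathrm P_f(X)} \sum_{y \in Y_x} Y_{h(y)} \longrightarrow \mathrm P_f(X).$$
It is a composite of two pullbacks of $f$. Each $\Phi_t$ is functorial in cartesian morphisms, and is preserved by locally cartesian closed functors.

**1.2 Definition — Models and embeddings.** A *natural model* $(\mathbb C, p)$ is a small category with a chosen terminal object and a map $p : \dot{\mathcal U} \to \mathcal U$ in $\widehat{\mathbb C}$, together with a chosen pullback $\mathsf y(\Gamma.A) \to \mathsf y\Gamma$ of $p$ along each $A \in \mathcal U(\Gamma)$.

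Let $\mathbb T \subseteq \{1, \Sigma, \Pi, \mathrm{Eq}\}$. A *$\mathbb T$-model* is a natural model with cartesian morphisms $\theta_t : \Phi_t(p) \Rrightarrow p$ for $t \in \mathbb T$. A *$\mathbb T$-morphism* preserves all this structure strictly. We write $\mathbf{NM}_{\mathbb T}$ for the resulting category [New18, Chapter 2].

A morphism is an *embedding* if its underlying functor is full and faithful, and it is injective on the types in each context.

Terms of type $A$ are sections of $\Gamma.A \to \Gamma$, so an embedding is bijective on the terms of each type. The elements of the domain and codomain of $\Phi_t(p)$ are tuples of types and terms, on which morphisms act componentwise. Representability gives
$$\mathrm P_p(Z)(\Gamma) \cong \textstyle\sum_{A \in \mathcal U(\Gamma)} Z(\Gamma.A). \tag{1}$$
In particular, $\mathrm P_p$ preserves coproducts [New18, §3.3].

### Impredicative categories

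**1.3 Definition — Impredicative categories.** An *impredicative category* $(\mathcal E, u)$ is a category with chosen terminal object, pullbacks and dependent products, equipped with

- a morphism $u : \dot U \to U$;
- cartesian morphisms $\theta_t : \Phi_t(u) \Rrightarrow u$ for $t \in \{1, \Sigma, \mathrm{Eq}\}$;
- a cartesian morphism $\forall_f : \mathrm P_f(u) \Rrightarrow u$ for *every* morphism $f$ of $\mathcal E$.

We put $\theta_\Pi = \forall_u$. Small impredicative categories and strictly structure-preserving functors form a category $\mathbf{Imp}$.

**1.4** Call a morphism *$u$-small* if it is a pullback of $u$, and an object *$u$-small* if its map to $1$ is. The structure above witnesses that $u$-small maps include the identities and are closed under composition, diagonals, and dependent products along arbitrary maps. In particular, one may quantify over $U$ itself.

Thus the full internal subcategory determined by $u$ has finite limits and all internally indexed products, computed as in $\mathcal E$. This is what we mean by a *small complete category*. It is the categorical form of the extensional calculus of constructions with a proof-relevant universe.

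**1.5 Construction — The free impredicative category.** An impredicative category has a $\mathbb T$-model of small types, $R_{\mathbb T}(\mathcal E, u) = (\mathcal E, \mathsf y u)$, whose context extensions are the chosen pullbacks of $u$. The functor $R_{\mathbb T} : \mathbf{Imp} \to \mathbf{NM}_{\mathbb T}$ has a left adjoint $F_{\mathbb T}$.

*Verification.* The Yoneda embedding preserves each $\Phi_t$, so $R_{\mathbb T}$ is well defined. Both categories consist of the models of finitary essentially algebraic theories. The sets of contexts, substitutions, types and terms of $R_{\mathbb T}(\mathcal E,u)$ are finite limits of the sets of objects and morphisms of $\mathcal E$. Hence $R_{\mathbb T}$ is a functor between locally presentable categories that preserves limits and filtered colimits, and so it has a left adjoint [AR94]. ∎

The next observation explains why presheaves do not suffice to study $F_{\mathbb T}$.

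**1.6 Lemma — Freyd's obstruction.** *In a locally small impredicative category with small coproducts, every $u$-small object is subterminal.*

*Proof.* Suppose that $A$ is $u$-small and that there are two distinct maps $Z \to A$. For each set $I$, the power $A^I$ is an exponential of $A$. It is therefore $u$-small, and so is a subobject of $\dot U$. Then $\mathcal E(Z, \dot U)$ has at least $2^{|I|}$ elements for every $I$, which is impossible. ∎

### Assemblies

**1.7** A *partial combinatory algebra* in a topos $\mathcal S$ is an object $\mathbb A$ with a partial application and global elements $\mathsf k, \mathsf s$, such that $\mathsf k a b = a$, $\mathsf s a b$ is defined, and $\mathsf s a b c = ac(bc)$ whenever the right-hand side is defined. Abstraction, case distinction, pairs $\langle a,b\rangle$ and projections $\mathsf p_0, \mathsf p_1$ are derived as usual [Oos08].

An *assembly* $X$ is an object $|X|$ of $\mathcal S$ with a relation $a \Vdash x$ between $\mathbb A$ and $|X|$, such that every $x$ has a realiser. A morphism is a map $f : |X| \to |Y|$ that is *tracked* by some global element $r$ of $\mathbb A$: if $a \Vdash x$, then $ra$ is defined and realises $f(x)$. We use the following standard facts about this category $\mathbf{Asm}(\mathbb A)$, whose usual proofs are constructive.

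- Finite limits and finite coproducts are computed on underlying objects, with paired and tagged realisers. Coproducts are disjoint and stable under pullback.
- The dependent product of $g : W \to Y$ along $f : Y \to X$ consists of the pairs $(x, \sigma)$, with $\sigma$ a section of $g$ over $Y_x$, that have a realiser. A realiser is a pair $\langle a, r\rangle$ such that $a \Vdash x$, and $rb \Vdash \sigma(y)$ whenever $y \in Y_x$ and $b \Vdash y$.

A morphism is *modest* if any two elements of the same fibre with a common realiser are equal. An assembly is modest if its map to $1$ is.

**1.8 Theorem — Completeness of modest sets [Hyl88, LM91].** *The category $\mathbf{Asm}(\mathbb A)$ has an impredicative structure whose small maps are the modest maps.*

A proof over an arbitrary base topos is contained in 3.1–3.3 below, on taking $\mathcal E$ there to be the terminal category.

## 2 Small complete categories

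Throughout this section, $\mathcal S$ is a topos and $B$ is an object of $\mathcal S$.

### An algebra of tables and functionals

We want the elements of $B$ to serve as their own realisers. For this we need a program for every function between subobjects of $B$. To preserve dependent products, we must also be able to recover a function from any program that computes it. We add one constructor for each purpose.

**2.1 Construction — The algebra $\mathbb A_B$.** Let $\mathbb A_B$ be freely generated by the constructors
$$\mathsf k, \quad \mathsf s, \quad \mathsf k_1(a), \quad \mathsf s_1(a), \quad \mathsf s_2(a,b), \quad \ulcorner x\urcorner, \quad \mathsf{tab}(D,t), \quad \mathsf{ask}(D,F),$$
where $a, b \in \mathbb A_B$, $x \in B$, $D \subseteq B$, $t : D \to \mathbb A_B$, and $F : B^D \rightharpoonup B$ is a partial function. Let $a \cdot b \Downarrow c$ be the least relation closed under the following rules.

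1. $\mathsf k \cdot a \Downarrow \mathsf k_1(a)$, $\ \mathsf k_1(a) \cdot b \Downarrow a$, $\ \mathsf s \cdot a \Downarrow \mathsf s_1(a)$ and $\mathsf s_1(a) \cdot b \Downarrow \mathsf s_2(a,b)$.
2. If $a \cdot c \Downarrow d$, $\ b \cdot c \Downarrow e$ and $d \cdot e \Downarrow r$, then $\mathsf s_2(a,b) \cdot c \Downarrow r$.
3. If $x \in D$, then $\mathsf{tab}(D,t) \cdot \ulcorner x\urcorner \Downarrow t(x)$.
4. If $h : D \to B$ is in the domain of $F$, and $a \cdot \ulcorner x\urcorner \Downarrow \ulcorner h(x)\urcorner$ for all $x \in D$, then $\mathsf{ask}(D,F) \cdot a \Downarrow \ulcorner F(h)\urcorner$.

This relation makes $\mathbb A_B$ a partial combinatory algebra.

*Verification.* The constructors specify a polynomial endofunctor of $\mathcal S$, and its initial algebra exists because toposes with a natural numbers object have W-types [MP00]. The rules define a monotone operator on the power object of $\mathbb A_B^3$. Its least fixed point supports induction and inversion.

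We show by induction on $a \cdot b \Downarrow c$ that $a \cdot b \Downarrow c'$ implies $c = c'$. The constructors are injective and have disjoint images, so both statements are instances of the same rule. Rules 1 and 3 are immediate. For rule 2, the induction hypotheses identify the two values of $d$, then those of $e$, and then those of $r$. For rule 4, with witnesses $h$ and $h'$, they give $h(x) = h'(x)$ for all $x \in D$, so $h = h'$.

Application is therefore single-valued, and rules 1 and 2 give the axioms for $\mathsf k$ and $\mathsf s$. ∎

**2.2 Definition — Flat assemblies.** Let $\mathcal S_B$ be the full subcategory of objects admitting a monomorphism into $B$, and fix such a monomorphism for each of them. For $K \in \mathcal S_B$, let $K^\flat$ be the assembly on $K$ in which the only realiser of $x$ is $\ulcorner x\urcorner$.

We suppress the chosen monomorphisms, and abbreviate $\mathsf{tab}(D,t)$ to $\mathsf{tab}(t)$. Every morphism with a flat domain is modest.

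**2.3 Lemma — Tracking by tables.** *Let $K \in \mathcal S_B$, let $Y$ be an assembly, and let $f : K \to |Y|$. If there is a map $t : K \to \mathbb A_B$ with $t(x) \Vdash f(x)$ for all $x$, then $f$ is a morphism $K^\flat \to Y$.*

*Proof.* The global element $\mathsf{tab}(t)$ tracks $f$. ∎

### The flat embedding

**2.4 Theorem — Structure preserved by flat assemblies.** *The assignment $K \mapsto K^\flat$ is a full and faithful functor $\mathcal S_B \to \mathbf{Asm}(\mathbb A_B)$ with modest values. It preserves each terminal object, pullback, dependent product, finite coproduct and natural numbers object of $\mathcal S$ whose constituent objects lie in $\mathcal S_B$.*

*Proof.* Every $f : K \to L$ is tracked, by Lemma 2.3 with $t(x) = \ulcorner f(x)\urcorner$. So the functor is full and faithful. It clearly preserves terminal and initial objects.

*Pullbacks.* Let $Q = K \times_M L$. The comparison $Q^\flat \to K^\flat \times_{M^\flat} L^\flat$ is the identity on underlying objects. Put
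$$T = \mathsf{tab}\big(x \mapsto \mathsf{tab}(y \mapsto \ulcorner (x,y)\urcorner)\big),$$
where the inner table has domain $\{y \mid (x,y) \in Q\}$. Then $\lambda z.\,T(\mathsf p_0 z)(\mathsf p_1 z)$ tracks the inverse.

*Dependent products.* Let $f : L \to K$ and $g : W \to L$, and let $Q = \Pi_f W$ in $\mathcal S$. Each $(x,\sigma) \in Q$ has the realiser
$$\big\langle \ulcorner x\urcorner,\ \mathsf{tab}(y \mapsto \ulcorner \sigma(y)\urcorner)\big\rangle$$
in $\Pi_{f^\flat} W^\flat$. So this assembly has underlying object $Q$, and by Lemma 2.3 the identity is a morphism $Q^\flat \to \Pi_{f^\flat} W^\flat$.

For the inverse, let $F_x : B^{L_x} \rightharpoonup B$ send each section $\sigma$ of $g$ over $L_x$ to $(x,\sigma) \in Q$, and put
$$T = \mathsf{tab}\big(x \mapsto \mathsf{ask}(L_x, F_x)\big).$$
If $\langle \ulcorner x\urcorner, r\rangle$ realises $(x,\sigma)$, then $r \cdot \ulcorner y\urcorner \Downarrow \ulcorner\sigma(y)\urcorner$ for all $y \in L_x$. Rule 4 gives $T \ulcorner x\urcorner\, r = \ulcorner (x,\sigma)\urcorner$. Hence $\lambda z.\,T(\mathsf p_0 z)(\mathsf p_1 z)$ tracks the inverse.

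*Binary coproducts.* The inverse of $K^\flat + L^\flat \to (K+L)^\flat$ is tracked by the table sending each element to its tagged realiser.

*Natural numbers.* Let $y_0 : 1 \to Y$ and $h : Y \to Y$ be morphisms of assemblies. Take a global realiser $a_0$ of $y_0$ and a tracker $r$ of $h$. The object $\{(y,a) \mid a \Vdash y\}$ has the point $(y_0,a_0)$ and the total endomorphism $(y,a) \mapsto (h(y), ra)$. Recursion in $\mathcal S$ therefore gives a map $t : \mathbb N \to \mathbb A_B$ with $t(n) \Vdash h^n(y_0)$. By Lemma 2.3, $n \mapsto h^n(y_0)$ is a morphism $\mathbb N^\flat \to Y$. Uniqueness is inherited from $\mathcal S$. ∎

**2.5 Corollary — Completion of locally cartesian closed categories.** *Every small locally cartesian closed category $\mathbb C$ has a full and faithful functor into the $u$-small objects of an impredicative category $(\mathcal E,u)$, preserving finite limits and dependent products. If $\mathbb C$ has disjoint finite coproducts, these can be preserved as well.*

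*Proof.* Take $\mathcal S = \widehat{\mathbb C}$ and $B = \sum_{X \in \mathbb C} \mathsf yX$. The Yoneda embedding preserves finite limits and dependent products, so $X \mapsto (\mathsf yX)^\flat$ is as required, by Theorems 1.8 and 2.4. For the last statement, use instead the topos of sheaves for the topology of finite coproduct decompositions, whose Yoneda embedding also preserves finite coproducts. ∎

**2.6 Corollary — Classical sets in an impredicative universe.** *Let $\kappa$ be an uncountable strong limit cardinal. The category of sets of cardinality less than $\kappa$ embeds fully and faithfully in the $u$-small objects of an impredicative category. The embedding preserves finite limits, dependent products, natural numbers, W-types, and all colimits of sets that have cardinality less than $\kappa$.*

*Proof.* Apply Theorem 2.4 with $\mathcal S = \mathbf{Set}$ and $B = \kappa$. By choice and Lemma 2.3, morphisms $K^\flat \to Y$ are exactly functions $K \to |Y|$, so colimits are preserved. For the same reason, $|\mathrm P_{f^\flat}(Y)| = \mathrm P_f(|Y|)$. So if $W$ is the W-type of $f$, then algebra morphisms $W^\flat \to Y$ are exactly algebra morphisms $W \to |Y|$, and $W^\flat$ is initial. ∎

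There is no conflict with [Rey84] or [Pit89]. The universe contains new objects, and $2^\flat$ does not classify their subobjects.

## 3 Free impredicative models

To show that a *free* extension has no new terms, one embedding is not enough. We will show that every interpretation in an impredicative category factors through an embedding.

### Gluing with assemblies

In 3.1–3.4 we fix an impredicative category $(\mathcal E,u)$, a partial combinatory algebra $\mathbb A$ in a topos $\mathcal S$, and a functor $N : \mathcal E \to \mathcal S$ preserving finite limits.

**3.1 Construction — The glued category.** An object $Z$ of $\mathcal G$ consists of a *base* $Z_0 \in \mathcal E$, a *top* $Z_1 \in \mathbf{Asm}(\mathbb A)$, and a map $|Z_1| \to NZ_0$, written $z \mapsto \bar z$. A morphism is a pair $(f_0,f_1)$ such that $\overline{f_1(z)} = Nf_0(\bar z)$.

The category $\mathcal G$ is locally cartesian closed. Its terminal object, pullbacks and dependent products can be formed over the chosen ones of $\mathcal E$. We write $\pi : \mathcal G \to \mathcal E$ for the base functor.

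*Verification.* Finite limits are computed componentwise.

Given $f : Y \to X$ and $g : W \to Y$, let $Q_0 = \Pi_{f_0} W_0$, with evaluation map $\mathrm{ev}$. The elements of $Q_1$ are the triples $(x,\sigma,q)$ such that $(x,\sigma) \in \Pi_{f_1} W_1$, $q \in NQ_0$ lies over $\bar x$, and
$$\overline{\sigma(y)} = N(\mathrm{ev})(q, \bar y) \qquad \text{for all } y \text{ over } x. \tag{2}$$
The realisers of $(x,\sigma,q)$ are those of $(x,\sigma)$, and its image in $NQ_0$ is $q$.

A morphism $Z \to Q$ over $X$ is a pair of morphisms $Z_i \to \Pi_{f_i} W_i$ over $X_i$, for $i = 0,1$, satisfying (2). Their transposes are morphisms $Z_i \times_{X_i} Y_i \to W_i$ over $Y_i$, and (2) says exactly that these form a morphism of $\mathcal G$. Hence $Q = \Pi_f W$. ∎

Call $g : W \to Y$ in $\mathcal G$ *modest* if any two elements $w,w'$ of $W_1$ that have a common realiser, and satisfy $g_1(w) = g_1(w')$ and $\bar w = \bar w'$, are equal.

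**3.2 Lemma — Closure properties of modest maps.** *The modest maps of $\mathcal G$ include all identities and diagonals. They are closed under pullback, composition, and dependent products along arbitrary maps. Consequently, if $v$ is modest, then so are all $\Phi_t(v)$ and all $\mathrm P_f(v)$.*

*Proof.* Identities and diagonals have injective tops. For pullbacks, apply modesty to the appropriate component.

Let $f$ and $g$ be composable modest maps, and let $w,w'$ satisfy the hypotheses for $fg$. Applying a tracker of $g_1$ shows that $g_1(w)$ and $g_1(w')$ satisfy the hypotheses for $f$. So they are equal, and then $w = w'$ because $g$ is modest.

Let $g$ be modest and $f$ arbitrary, and suppose that $\langle a,r\rangle$ realises both $(x,\sigma,q)$ and $(x,\sigma',q)$ in $\Pi_f W$. If $y$ lies over $x$ and $b \Vdash y$, then $rb$ realises both $\sigma(y)$ and $\sigma'(y)$. These have the same image in $NW_0$ by (2), so they are equal. Hence $\sigma = \sigma'$.

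Finally, $v \cdot v$ is a composite of pullbacks of $v$, and $\mathrm P_f(v)$ is a dependent product of a pullback of $v$. ∎

**3.3 Construction — The generic modest map over $u$.** Define $m : \dot M \to M$ in $\mathcal G$, with base $u$, as follows.

- An element of $M_1$ is a pair $(A,R)$, where $A \in NU$ and $R$ assigns a partial equivalence relation on $\mathbb A$ to each $a \in N\dot U$ over $A$. It lies over $A$, and everything realises it.
- An element of $\dot M_1$ is a tuple $(A,R,a,c)$, where $c$ is an equivalence class of $R(a)$. It lies over $a$, and its realisers are the members of $c$.

Then $m$ is modest. Moreover, for every modest $f$, each cartesian morphism $f_0 \Rrightarrow u$ is the base of a cartesian morphism $f \Rrightarrow m$.

*Verification.* Equivalence classes with a common member are equal, so $m$ is modest.

Let $f : Y \to X$ be modest, and let the given square have components $\alpha : X_0 \to U$ and $\dot\alpha : Y_0 \to \dot U$. For $x \in X_1$ and $a \in N\dot U$ over $N\alpha(\bar x)$, put
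$$Y_{x,a} = \{\, y \in Y_1 \mid f_1(y) = x,\ N\dot\alpha(\bar y) = a \,\}.$$
Since $N$ preserves the given pullback, all $y \in Y_{x,a}$ have the same image $\bar y$. By modesty, each element of $\mathbb A$ realises at most one of them. So the relation $R_x(a)$ of realising a common element of $Y_{x,a}$ is a partial equivalence relation, and its classes correspond bijectively to the elements of $Y_{x,a}$.

Send $x$ to $(N\alpha(\bar x), R_x)$, and send $y \in Y_{x,a}$ to $(N\alpha(\bar x), R_x, a, \{b \mid b \Vdash y\})$. Both maps are tracked by the identity combinator. The induced morphism $Y_1 \to X_1 \times_{M_1} \dot M_1$ is bijective, and $\mathsf p_1$ tracks its inverse. ∎

**3.4** For objects $Z,Z'$ with the same base, write $Z \oplus Z'$ for the object with that base and with top $Z_1 + Z'_1$. We use the same notation for morphisms with the same base. Since coproducts of assemblies are disjoint and stable, the following hold.

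- (a) The inclusions of $f$ and $f'$ into $f \oplus f'$ are cartesian. If $f$ and $f'$ are modest, so is $f \oplus f'$.
- (b) Cartesian morphisms $f \Rrightarrow g$ and $f' \Rrightarrow g$ with the same base combine to give a cartesian morphism $f \oplus f' \Rrightarrow g$.
- (c) Suppose that $f \Rrightarrow h$ has identity base, and that the top of its codomain component is a coproduct injection. Then $h \cong f \oplus f'$ for some pullback $f'$ of $h$.

### Keeping the old types

**3.5** Now let $(\mathbb C,p)$ be a $\mathbb T$-model, and let $J : (\mathbb C,p) \to R_{\mathbb T}(\mathcal E,u)$ be a $\mathbb T$-morphism.

Choose a small full subcategory of $\widehat{\mathbb C}$ that contains $\mathcal U$, $\dot{\mathcal U}$ and the representables, and is closed under finite limits, finite coproducts and dependent products. Let $B$ be the coproduct of its objects. By Theorem 2.4, $(-)^\flat$ preserves all this structure on the subcategory. Form $\mathcal G$ using
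$$\mathcal S = \widehat{\mathbb C}, \qquad \mathbb A = \mathbb A_B, \qquad NX = \mathcal E(J-, X).$$

Define $\tilde J : \mathbb C \to \mathcal G$ by letting $\tilde J\Gamma$ have base $J\Gamma$ and top $(\mathsf y\Gamma)^\flat$, with $\bar\sigma = J\sigma$. Let $o : \dot O \to O$ have base $u$ and top $p^\flat$, with $\bar A = JA$ on types and $\bar a = Ja$ on terms. The map $o$ is modest. Our universe will be
$$v = o \oplus m : \dot V \to V,$$
and we write $\iota : o \Rrightarrow v$ for the inclusion. Thus a code in $V$ records whether it is an old type or a family of partial equivalence relations.

**3.6 Lemma — Maps out of old contexts.** *Evaluation at $\mathrm{id}_\Gamma$ gives a natural bijection $\mathcal G(\tilde J\Gamma, Z) \cong |Z_1|(\Gamma)$. The morphism $\tilde z$ corresponding to $z$ has base $\bar z$.*

*Proof.* By the Yoneda lemma, the top of a morphism is determined by its value $z$ at $\mathrm{id}_\Gamma$, and compatibility says exactly that its base is $\bar z$.

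It remains to see that every $z : \mathsf y\Gamma \to |Z_1|$ is tracked. Epimorphisms of presheaves are pointwise surjective, so $z$ has a realiser in $\mathbb A_B(\Gamma)$. This is a map $\mathsf y\Gamma \to \mathbb A_B$ to which Lemma 2.3 applies. ∎

In particular, $\tilde J$ is full and faithful, and maps $\tilde J\Gamma \to O$ correspond to types $A \in \mathcal U(\Gamma)$. Moreover, $\tilde J(\Gamma.A)$ is a pullback of $o$ along $\tilde A$. This holds on bases because $J$ preserves context extension, and on tops because $(-)^\flat$ preserves pullbacks.

**3.7 Lemma — Old inputs to the type formers.**

*(a) For each $Z \in \mathcal G$, the comparison $c : (\mathrm P_o Z)_1 \to \mathrm P_{p^\flat}(Z_1)$ is an isomorphism.*

*(b) For each $t$, the top of $\Phi_t(o)$ is isomorphic to $\Phi_t(p)^\flat$, and its maps to $N\Phi_t(u)$ apply $J$ componentwise.*

*Proof.* (a) The comparison forgets the component $q$ in Construction 3.1, which contributes nothing to realisers. So it suffices to show that $|c|$ is invertible.

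By Lemma 3.6, an element of $|(\mathrm P_o Z)_1|(\Gamma)$ is a morphism $\tilde J\Gamma \to \mathrm P_o Z$. By 1.1, this is a type $A \in \mathcal U(\Gamma)$ together with a morphism $\tilde J(\Gamma.A) \to Z$, that is, an element $z \in |Z_1|(\Gamma.A)$. By (1), we obtain an isomorphism
$$|(\mathrm P_o Z)_1| \cong \mathrm P_p(|Z_1|).$$
Since $c$ commutes with evaluation, this isomorphism is $|c|$ followed by the inclusion $|\mathrm P_{p^\flat}(Z_1)| \subseteq \mathrm P_p(|Z_1|)$. Hence both are invertible. Note also that the morphism corresponding to $(A,z)$ has base $(JA, \bar z)$.

(b) For $t = \Pi$, apply (a) and Theorem 2.4. The map $o \cdot o$ is built by pullback and composition from $o$, the object $\mathrm P_o(O)$ and its evaluation map. The maps $\Phi_1(o)$ and $\Phi_{\mathrm{Eq}}(o)$ are built by finite limits. These operations are componentwise in $\mathcal G$, and are preserved by $(-)^\flat$ and by $N$. ∎

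We want each type former on $v$ to agree exactly with the old one on old inputs. The next lemma lets us arrange this by cases.

**3.8 Lemma — Old inputs form a summand.** *For each $t$, there is a modest map $r_t$ with base $\Phi_t(u)$ such that $\Phi_t(v) \cong \Phi_t(o) \oplus r_t$, with first inclusion $\Phi_t(\iota)$.*

*Proof.* By Lemma 3.2 and 3.4(c), it suffices to show that the top of the codomain component of $\Phi_t(\iota)$ is a coproduct injection. Coproduct injections of assemblies are closed under pullback and composition.

For $t = 1$ the component is an isomorphism, and for $t = \mathrm{Eq}$ it is a pullback of $O \to V$. For $t = \Sigma$ and $t = \Pi$ it is the composite
$$\mathrm P_o(O) \longrightarrow \mathrm P_o(V) \longrightarrow \mathrm P_v(V).$$
The second map is a pullback of $O \to V$.

By Lemma 3.7(a), the top of the first map is $\mathrm P_{p^\flat}$ applied to $O_1 \to O_1 + M_1$. Polynomial functors preserve pullbacks, so this is a pullback of $\mathrm P_{p^\flat}(1) \to \mathrm P_{p^\flat}(1+1)$. By Theorem 2.4, the latter is the image under $(-)^\flat$ of $\mathrm P_p(1) \to \mathrm P_p(1+1)$. By (1), that map is the injection $\mathcal U \to \mathcal U + \mathcal U$, and $(-)^\flat$ preserves this coproduct. ∎

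**3.9 Theorem — Factorisation through an embedding.** *For every $\mathbb T$-morphism $J : (\mathbb C,p) \to R_{\mathbb T}(\mathcal E,u)$, there are a morphism $\pi : (\mathcal G,v) \to (\mathcal E,u)$ in $\mathbf{Imp}$ and a $\mathbb T$-morphism $\tilde J : (\mathbb C,p) \to R_{\mathbb T}(\mathcal G,v)$, such that $\tilde J$ is an embedding and $\pi\tilde J = J$.*

*Proof.* Take $\mathcal G$, $v$ and $\tilde J$ as in 3.5. Let $\tilde J$ send a type $A$ to $\iota\tilde A$ and a term $a$ to $\iota\tilde a$. By Lemma 3.6, $\tilde J$ is full, faithful and injective on types, and $\pi\tilde J = J$.

*Chosen limits and products.* Choose the terminal object of $\mathcal G$ to be the image of that of $\mathbb C$. Choose the pullback of $v$ along $\iota\tilde A$ to be $\tilde J(\Gamma.A)$, with the images of the old projection and variable as its legs. These choices do not conflict, since $\iota\tilde A$ determines $\Gamma$ and $A$. They lie over the chosen structure of $\mathcal E$, since $J$ is strict. Choose all other pullbacks, and all dependent products, over the chosen ones of $\mathcal E$. Now $\tilde J$ is a morphism of natural models.

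*Type formers in $\mathbb T$.* Let $t \in \mathbb T$, and write $\theta_t^{\mathbb C}$ and $\theta_t^{\mathcal E}$ for the given structures. By Lemma 3.7(b), the statement that $J$ preserves $t$ says exactly that the pair $(\theta_t^{\mathcal E}, (\theta_t^{\mathbb C})^\flat)$ is a square
$$\theta^o_t : \Phi_t(o) \Rrightarrow o$$
in $\mathcal G$. It is cartesian because both its components are.

Construction 3.3 lifts $\theta_t^{\mathcal E}$ to a cartesian morphism $r_t \Rrightarrow m$. Compose both morphisms with the inclusions into $v$, and combine them using Lemma 3.8 and 3.4(b). This gives $\theta_t : \Phi_t(v) \Rrightarrow v$, with base $\theta_t^{\mathcal E}$, such that
$$\theta_t \circ \Phi_t(\iota) = \iota \circ \theta^o_t.$$
When $t = \Pi$, this defines $\forall_v$.

Let $x$ be an element of the domain or codomain of $\Phi_t(p)$. Its image under $\tilde J$ is $\Phi_t(\iota)\,\tilde x$, so
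$$\theta_t(\tilde Jx) = \iota\,\theta_t^o\,\tilde x = \tilde J(\theta_t^{\mathbb C}x).$$
Hence $\tilde J$ preserves $t$ strictly.

*The remaining structure.* Each remaining map $\Phi_t(v)$ or $\mathrm P_f(v)$ is modest by Lemma 3.2, and its base has a chosen cartesian morphism to $u$. Lift this to $m$ by Construction 3.3, and compose with $m \Rrightarrow v$.

So $(\mathcal G,v)$ is impredicative and $\pi$ is strict. Finally, replace $\mathcal G$ by the substructure generated by the image of $\tilde J$. This is isomorphic to a small structure, and $\tilde J$ remains an embedding. ∎

### The unit is an embedding

**3.10 Theorem — Conservativity of impredicativity.** *For every $\mathbb T \subseteq \{1,\Sigma,\Pi,\mathrm{Eq}\}$ and every $\mathbb T$-model $(\mathbb C,p)$, the unit*
$$J : (\mathbb C,p) \longrightarrow R_{\mathbb T}F_{\mathbb T}(\mathbb C,p)$$
*is full, faithful, injective on types, and bijective on the terms of each type.*

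*Proof.* Factor $J = \pi\tilde J$ by Theorem 3.9. The universal property gives a morphism $s : F_{\mathbb T}(\mathbb C,p) \to (\mathcal G,v)$ with $sJ = \tilde J$. Since $\pi sJ = J$, it also gives $\pi s = \mathrm{id}$.

Because $sJ$ is faithful and injective on types, so is $J$. Given $g : J\Delta \to J\Gamma$, fullness of $\tilde J$ yields $h : \Delta \to \Gamma$ with $s(g) = \tilde J(h)$. Then
$$g = \pi s(g) = \pi\tilde J(h) = J(h).$$
So $J$ is an embedding. ∎

**3.11 Corollary — Free dependent products and composite extensions.** *For $\mathbb T \subseteq \mathbb T' \subseteq \{1,\Sigma,\Pi,\mathrm{Eq}\}$, every component of the unit of the free–forgetful adjunction between $\mathbf{NM}_{\mathbb T}$ and $\mathbf{NM}_{\mathbb T'}$ is an embedding.*

*Proof.* Left adjoints compose. So this unit, followed by the unit for $F_{\mathbb T'}$, is the unit for $F_{\mathbb T}$. The latter two are embeddings, and hence so is the first. ∎

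**3.12** The universe cannot also be made a member of itself. If $U$ is $u$-small, then the $u$-small objects form a locally cartesian closed category in which every map is a pullback of $u$. Pitts and Taylor [PT89] prove that every such category is degenerate.

### A word of warning

Theorem 3.10 concerns the algebraically free object. We do not give normal forms for it, or identify it with a model built from raw syntax. In particular, Corollary 3.11 shows that free dependent products are conservative, but does not supply the explicit description asked for in [New18].

The model $(\mathbb C,p)$ may have further structure, such as intensional identity types or inductive types. The theorem still applies, but it does not extend their eliminators to the new types. The next section shows that this restriction is necessary.

## 4 Polymorphism and power objects

**4.1 Definition — Two kinds of interpretation.** A *Martin-Löf category* is a locally cartesian closed category with disjoint finite coproducts and a natural numbers object. Let $\mathbb C$ be a small one. An *interpretation* of $\mathbb C$ is a functor $J$ to a Martin-Löf category that preserves this structure up to isomorphism.

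- It is a *topos interpretation* if its codomain is a topos.
- It is a *polymorphic interpretation* if its codomain has an impredicative structure $u$ for which every $JX$ is $u$-small.

### From a universe to a topos

**4.2 Lemma — The topos of an impredicative category.** *Let $(\mathcal E,u)$ be an impredicative Martin-Löf category. There are a topos $\mathcal T$ and a functor $\Delta : \mathcal E \to \mathcal T$ preserving finite limits, such that:*

*(a) $\Delta$ is bijective on morphisms with a given domain and a given $u$-small codomain;*

*(b) $\Delta$ preserves dependent products whose constituent objects are $u$-small;*

*(c) $\Delta$ preserves finite coproducts and the natural numbers object.*

*Proof.* Let $\mathcal P(X)$ consist of the $u$-small maps into $X$, preordered by factorisation. By 1.4, $\mathcal P$ has finite meets, implication and universal quantification along all maps, all stable under pullback. It has the generic predicate $u$. The other connectives are given by their second-order definitions, so $\mathcal P$ is a tripos.

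The tripos-to-topos construction [HJP80, Pit81; Oos08, Chapter 2] gives an elementary topos $\mathcal T$ and a finite-limit-preserving functor $\Delta$ with two properties. First, $\mathrm{Sub}(\Delta X)$ is the poset reflection of $\mathcal P(X)$, naturally in $X$. Second, every object is a quotient of a subobject of some $\Delta X$.

Write $[h]$ for the subobject corresponding to $h \in \mathcal P(X)$. For any $g : W \to X$, naturality gives
$$\Delta g \text{ factors through } [h] \iff g^*h \text{ has a section} \iff g \text{ factors through } h. \tag{3}$$
In particular, $[h]$ is the image of $\Delta h$. So every object $Z$ of $\mathcal T$ is covered by some $\Delta Z'$. The kernel pair of this cover is the image of some $\Delta\langle d_0,d_1\rangle$, and hence $Z$ is the coequaliser of $\Delta d_0$ and $\Delta d_1$.

(a) Let $A$ be $u$-small. Applying (3) to its diagonal shows that $\Delta$ is injective on maps $X \to A$.

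Given $k : \Delta X \to \Delta A$, write its graph as $[g]$, where $g = \langle g_1,g_2\rangle : W \to X \times A$ is $u$-small. Then $g_1$ is $u$-small and $\Delta g_1$ is epic, so $g_1$ has a section $\sigma$ by (3). Since $k \circ \Delta g_1 = \Delta g_2$, we have $k = \Delta(g_2\sigma)$.

(b) Let $Q = \Pi_f W$, where $f : Y \to X$. For $Z$ over $\Delta X$, evaluation gives a natural map
$$\mathcal T/\Delta X\,(Z, \Delta Q) \longrightarrow \mathcal T/\Delta Y\,(Z \times_{\Delta X} \Delta Y,\ \Delta W).$$
By (a), it is bijective when $Z$ has the form $\Delta Z'$. Both sides take coequalisers in $Z$ to equalisers, so it is always bijective.

(c) By (3), $\Delta 0 \to 1$ factors through every subobject of $1$, so $\Delta 0$ is initial. Therefore $\Delta$ sends the injections of a coproduct to disjoint monomorphisms. If a subobject $[h]$ contains both, then both injections factor through $h$, so $h$ has a section. The two monomorphisms are thus jointly epic, and form a coproduct.

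It follows that zero and successor exhibit $\Delta\mathbb N$ as $1 + \Delta\mathbb N$. Suppose that a subobject $[h]$ is closed under them. By (3), both $0$ and $\mathrm{succ} \circ h$ factor through $h$, so recursion in $\mathcal E$ gives a section of $h$. Hence $\Delta\mathbb N$ satisfies Peano's axioms, and is a natural numbers object [Joh02, §D5.1]. ∎

### Comparing the two forms of impredicativity

**4.3 Theorem — Polymorphism and power objects have the same predicative consequences.** *Let $\mathbb C$ be a small Martin-Löf category.*

*(a) Two parallel morphisms of $\mathbb C$ are identified by every polymorphic interpretation if and only if they are identified by every topos interpretation.*

*(b) An object of $\mathbb C$ acquires a global element under every polymorphic interpretation if and only if it does so under every topos interpretation.*

*(c) $\mathbb C$ has a faithful polymorphic interpretation if and only if it has a faithful topos interpretation.*

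*Proof.* It suffices to turn an interpretation $J$ of either kind into an interpretation $J'$ of the other kind that identifies the same morphisms and gives global elements to the same objects.

If $J$ is polymorphic, take $J' = \Delta J$ and apply Lemma 4.2.

Suppose that $J : \mathbb C \to \mathcal S$ is a topos interpretation. There need not be a single object of $\mathcal S$ containing every $JX$, so we treat finitely many objects at a time. Let $I$ be the directed set of finite sets of objects of $\mathbb C$ that contain its natural numbers object. For $j \in I$, put
$$B_j = \textstyle\sum_{X \in j} JX, \qquad \mathcal A_j = \mathbf{Asm}(\mathbb A_{B_j}).$$
By Theorems 1.8 and 2.4, each $\mathcal A_j$ is an impredicative Martin-Löf category. Choose all of its structure.

Such structures are the models of a finitary essentially algebraic theory, so they are closed under products and filtered colimits. Hence the reduced product
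$$\mathcal E = \varinjlim_{i \in I}\ \textstyle\prod_{j \supseteq i} \mathcal A_j$$
is an impredicative Martin-Löf category, with operations computed componentwise.

Let $J'X$ be represented by the family of flat assemblies $(JX)^\flat \in \mathcal A_j$, for $j \ni X$, and define $J'$ likewise on morphisms. Each $J'X$ is $u$-small, because its components are modest. Each instance of the structure of $\mathbb C$ involves finitely many objects. By Theorem 2.4 it is preserved in all sufficiently large components, and hence by $J'$. So $J'$ is a polymorphic interpretation.

Finally, full faithfulness in Theorem 2.4 gives
$$\mathcal E(J'X, J'Y) \cong \varinjlim_{i \in I}\ \textstyle\prod_{j \supseteq i} \mathcal S(JX, JY),$$
with $J'f$ represented by the constant family at $Jf$. This set is inhabited exactly when $\mathcal S(JX,JY)$ is. Distinct constant families remain distinct, so $J'f = J'g$ exactly when $Jf = Jg$. ∎

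**4.4** The characteristic function of the predicate "$n$ is not a proof of a contradiction in Heyting arithmetic" is constant in every topos. By Theorem 4.3, it is constant under every polymorphic interpretation. Extensional Martin-Löf type theory without universes cannot prove this, since it is conservative over Heyting arithmetic [Bee85]. So Theorem 3.10 does not extend to natural numbers with recursion into the new types.

Van den Berg and Otten [BO23] show that their impredicative type theory, under the proof-relevant interpretation, proves the same first-order arithmetical formulas as higher-order Heyting arithmetic. Theorem 4.3 concerns all types and equations of an arbitrary base theory. Neither statement contains the other: we interpret $\Sigma$ in a topos as a dependent sum, whereas their comparison is with the existential quantifier.

## 5 Future work

### Identity types and univalence

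The homotopical counterpart of Corollary 2.5 would embed every small locally cartesian closed $\infty$-category in an impredicative univalent universe, of the kind used in [AFS18]. Our proof does not give this, because modesty controls the elements of a type and not its higher paths.

### Quotients

Without choice in the base topos, the flat embedding need not preserve coequalisers: a table must select a realiser for each equivalence class. Allowing tables to return inhabited families of realisers might remove this restriction.

### Fullness with natural numbers

Theorem 4.3 shows that a small topos, regarded as a Martin-Löf category, has a faithful polymorphic interpretation that inhabits no additional types. We do not know whether its *free* polymorphic interpretation is always full.
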